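\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\newcommand{\Fp}[1]{\F_p\dbl #1\dbr}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ngen}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
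\newtheorem{teoInt}{Theorem}
\renewcommand{\theteoInt}{\Alph{teoInt}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Pro-$p$ limit groups and a lemma of Baumslag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every pro-$p$ limit group, i.e., every finitely generated subgroup of an iterated extension of centralisers of a free pro-$p$ group, is fully residually free pro-$p$. This answers a question of D.\,Kochloukova and P.\,Zalesskii. The proof rests on a version of G.\,Baumslag's big powers lemma for completed group algebras, which we obtain from filtered bases over strictly embedded subgroups. In particular, pro-$p$ limit groups are residually torsion free nilpotent. In the last section we use the same tool to disprove the converse: for every prime $p$ there is a finitely presented fully residually free pro-$p$ group which is not a pro-$p$ limit group.
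\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the theory of limit groups depends on the agreement of two quite different definitions. A finitely generated group is fully residually free if, and only if, it embeds in a group obtained from a free group by finitely many extensions of centralisers. One implication goes back to R.\,Lyndon and G.\,Baumslag (cf. \cite{Lyndon}, \cite{Baumslag}), and the other one is a theorem of O.\,Kharlampovich and A.\,Myasnikov (cf. \cite{KM}, see also \cite{Sela}).

Both definitions make sense for pro-$p$ groups. A pro-$p$ group $G$ is \emph{fully residually free pro-$p$} if for every finite subset of $G\setminus\{1\}$ there is a continuous homomorphism from $G$ to a free pro-$p$ group which kills no element of this subset. On the other hand, let $\caG_0$ be the class of finitely generated free pro-$p$ groups, and let $\caG_n$ consist of the free amalgamated pro-$p$ products
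\begin{equation}\label{eq:ext}
G\ast^{(p)}_C(C\times\Z_p^m),
\end{equation}
where $G\in\caG_{n-1}$, $m\geq0$ and $C$ is a self-centralising procyclic subgroup of $G$. The finitely generated closed subgroups of the groups in $\bigcup_n\caG_n$ form the class $\caL$ of \emph{pro-$p$ limit groups}, which was introduced by D.\,Kochloukova and P.\,Zalesskii in \cite{KZ11}.

The groups in $\caL$ share many properties with abstract limit groups. For instance, they are of type $\mathrm{FP}_\infty$, their $2$-generated subgroups are free pro-$p$ or abelian (cf. \cite{KZ11}), and they decompose as finite graphs of pro-$p$ groups with procyclic edge groups (cf. \cite{SnZ}). However, the question whether they are (fully) residually free pro-$p$ was left open in \cite{KZ11}. A positive answer for the pro-$p$ completions of orientable surface groups of even genus was given in \cite{KZ10}, and the case of Demushkin groups has recently been taken up again by H.\,Souza and P.\,Zalesskii (cf. \cite{SoZ}). To our knowledge, neither inclusion between the two classes has been decided so far. Our first main result is the following.

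\begin{teoInt}\label{thm:A}
Let $p$ be a prime. Every pro-$p$ limit group is fully residually free pro-$p$.
\end{teoInt}

For abstract groups the corresponding statement follows from Baumslag's big powers lemma (cf. \cite{Baumslag}): if $t$ is a new generator commuting with $c$, then a given non-trivial word survives the substitution $t\mapsto c^k$ for all large $k$. The proof is a cancellation argument. It does not apply to pro-$p$ groups, whose elements are limits of words of unbounded length, and in which $c^{p^k}$ tends to $1$.

We replace cancellation by an idea taken from the work of G.\,Leoni, C.\,Mart\'inez P\'erez and Th.\,Weigel \cite{LMW}, which in turn builds on \cite{Lazard} and \cite{Lichtman}. A subgroup $C$ of $G$ is \emph{strictly $p$-embedded} if the Zassenhaus filtration of $G$ induces the one of $C$. For such a subgroup one may choose a filtered basis of the group algebra of $G$ over that of $C$, and compute leading terms in an amalgamated product from normal forms in this basis. The leading term of an element is a \emph{finite} sum, and $c^{p^k}-1=(c-1)^{p^k}$ in characteristic $p$. So there is a big powers argument in the graded algebra. The edge groups in \eqref{eq:ext} need not be strictly $p$-embedded, and we deal with this by passing to a suitable open subgroup. The method gives the following additional information.

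\begin{teoInt}\label{thm:B}
Let $G$ be a pro-$p$ limit group.
\begin{itemize}
\item[\textup{(i)}] For any non-zero $\lambda_1,\ldots,\lambda_n\in\Fp{G}$ there is a continuous homomorphism from $G$ to a free pro-$p$ group $F$ such that all the $\lambda_i$ have non-zero image in $\Fp{F}$.
\item[\textup{(ii)}] $G$ is residually a torsion free nilpotent pro-$p$ group.
\item[\textup{(iii)}] If $G$ is not abelian, then it has the same universal theory as the free pro-$p$ group of rank $2$.
\end{itemize}
\end{teoInt}

Our big powers lemma gives the exact valuation of the image of an element. It is therefore stable under small perturbations of the homomorphisms involved. Combining this with a successive approximation argument, we show that the theorem of Kharlampovich and Myasnikov fails for pro-$p$ groups.

\begin{teoInt}\label{thm:C}
For every prime $p$ there is a pro-$p$ group with $34$ generators and $16$ relations which is fully residually free pro-$p$, but which does not split over a procyclic subgroup and is not a pro-$p$ limit group.
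\end{teoInt}

Thus $\caL$ is a proper subclass of the class of finitely presented fully residually free pro-$p$ groups. Sections \ref{sec:filt} and \ref{sec:strict} prepare the big powers lemma, which is proved in Section \ref{sec:big}. Theorems \ref{thm:A} and \ref{thm:B} are deduced in Section \ref{sec:AB}, and Section \ref{sec:example} contains the proof of Theorem \ref{thm:C}. The filtered bases we need can be written down explicitly, so we use the method of \cite{LMW} but none of its theorems.

\section{Filtered and graded algebras}\label{sec:filt}

Throughout the paper homomorphisms are continuous, subgroups, ideals and their products are closed, and generation is meant topologically. The trivial group counts as procyclic. We write $[g,h]=ghg^{-1}h^{-1}$, $g^G$ for the conjugacy class of $g$, $\Phi(G)$ for the Frattini subgroup, and $\omega_G$ for the augmentation ideal of $\Fp{G}$. The letter $q$ always denotes a power of $p$.

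For a profinite set $Y=\varprojlim Y_i$ put $\Fp{Y}=\varprojlim\F_p[Y_i]$. A continuous map from $Y$ to a profinite $\F_p$-vector space extends uniquely to a continuous linear map on $\Fp{Y}$. Injective (resp. surjective) continuous maps of profinite sets induce injective (resp. surjective) linear maps. One has $\Fp{Y\times Y'}=\Fp{Y}\hot\Fp{Y'}$, and the completed tensor product over $\F_p$ is exact.

We will use the following standard properties of free pro-$p$ groups (cf. \cite{Lazard}, \cite{RZ}, \cite{Serre}).

\begin{fact}\label{fact:free}
Let $F$ be a free pro-$p$ group.
\begin{itemize}
\item[\textup{(i)}] Subgroups of $F$ are free pro-$p$, and Schreier's index formula holds if $F$ is finitely generated. In particular, virtually procyclic subgroups of $F$ are procyclic.
\item[\textup{(ii)}] The centraliser of $g\neq1$ is the unique maximal procyclic subgroup containing $g$. In particular, the map $g\mapsto g^p$ is injective on $F$.
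\item[\textup{(iii)}] If $g_1,\ldots,g_r$ is a basis of $F$, then $\Fp{F}$ is the algebra of non-commutative power series in $g_1-1,\ldots,g_r-1$, and $F$ is residually a torsion free nilpotent pro-$p$ group.
\end{itemize}
\end{fact}

If $K$ is any pro-$p$ group, then $\bigcap_j\omega_K^j=0$, and $h\mapsto h-1$ identifies $K/\Phi(K)$ with $\omega_K/\omega_K^2$. Hence multiplication induces surjections
\begin{equation}\label{eq:onto}
(K/\Phi(K))^{\hot j}\longrightarrow\omega_K^j/\omega_K^{j+1}.
\end{equation}

\subsection{The filtration defined by an open subgroup}\label{ss:filt}
Let $F$ be a finitely generated free pro-$p$ group, let $U$ be an open normal subgroup, and put $V=U/\Phi(U)$. By Fact \ref{fact:free}, the graded algebra of $\Fp{U}$ with respect to the powers of $\omega_U$ is the tensor algebra $T(V)$.

For $n\geq1$ let $F^n$ denote the $n$-th direct power of $F$. We filter $\Fp{F^n}$ by the powers of the ideal $I$ generated by $\omega_{U^n}$, and denote the corresponding valuation by
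\[
\nu(\lambda)=\sup\{\,k\mid\lambda\in I^k\,\}.
\]
It is finite for $\lambda\neq0$, and we write $\overline{\lambda}\in I^{\nu(\lambda)}/I^{\nu(\lambda)+1}$ for the leading term of $\lambda$. If $\gamma$ runs over a transversal of $U^n$ in $F^n$, then $I^k=\bigoplus_\gamma\omega_{U^n}^k\gamma$. Therefore
\begin{equation}\label{eq:gr}
\gr_\bullet\Fp{F^n}=\bigoplus_\gamma T(V)^{\otimes n}\,\overline{\gamma}
\end{equation}
is a free left $T(V)^{\otimes n}$-module.

\subsection{Filtered bases}
Let $x_1,\ldots,x_N\in U\setminus\Phi(U)$. Put $z_\alpha=x_\alpha-1$, and let $\ell_\alpha\in V$ be the leading term of $z_\alpha$. For each $\alpha$ choose a basis $g_1=x_\alpha,g_2,\ldots,g_r$ of $U$. Let $\caB_\alpha$ be the set of those monomials in $g_1-1,\ldots,g_r-1$ which do not end in $z_\alpha$, including the monomial $1$. By Fact \ref{fact:free}(iii), every element of $\Fp{U}$ has a unique expansion
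\begin{equation}\label{eq:basis}
\sum_{b\in\caB_\alpha}b\cdot f_b,\qquad f_b\in\Fp{\gen{x_\alpha}},
\end{equation}
and its valuation is the minimum of the numbers $\nu(b)+\nu(f_b)$. In the terminology of \cite{LMW}, $\gen{x_\alpha}$ is strictly $p$-embedded in $U$ and $\caB_\alpha$ is a (topological) filtered basis.

A family $(e_k)$ of elements of an algebra is called \emph{right independent} if a finite sum $\sum_ke_ka_k$ vanishes only when all the $a_k$ do.

\begin{lemma}\label{lem:graded}
Assume that $\ell_1,\ldots,\ell_N$ are pairwise non-proportional. Let $\delta\geq0$ and $q\geq\delta+N$. Then the elements
\[
\overline{b}\,\ell_\alpha^{\,q},\qquad 1\leq\alpha\leq N,\quad b\in\caB_\alpha,\quad\nu(b)\leq\delta,
\]
form a right independent family in $T(V)$. For each $k\geq0$ the same holds for their products of length $k$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{\beta,b}\overline{b}\,\ell_\beta^{\,q}a_{\beta,b}=0$, and fix $\alpha$. For each $\beta\neq\alpha$ choose a linear form on $V$ which takes the value $0$ at $\ell_\beta$ and $1$ at $\ell_\alpha$. In a summand with index $\beta$, the tensor positions $\delta+1,\ldots,\delta+N-1$ are all occupied by $\ell_\beta$. Contracting these positions with the $N-1$ chosen forms, one obtains
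\[
\sum_b\bigl(\overline{b}\,\ell_\alpha^{\,\delta-\nu(b)}\bigr)\cdot\ell_\alpha^{\,q-N+1-\delta+\nu(b)}a_{\alpha,b}=0 .
\]
As $b$ does not end in $z_\alpha$, the elements in brackets are distinct words of length $\delta$ in a basis of $V$. Hence each summand is zero, and $a_{\alpha,b}=0$ because $T(V)$ is a domain. The last claim follows by induction on $k$.
\end{proof}

\section{Strictly embedded procyclic subgroups}\label{sec:strict}

In this section $F$ is a finitely generated free pro-$p$ group. An element of $F$ which is not a $p$-th power may still have a $p$-th power as its leading term. We show that in a suitable open subgroup one can nevertheless arrange the hypothesis of Lemma \ref{lem:graded}.

\begin{definition}
Let $U$ be an open normal subgroup of $F$, and let $X\subseteq U$ be a finite union of conjugacy classes of $F$. Then $X$ is a disjoint union of finitely many classes $x_1^U,\ldots,x_N^U$. We call $(U,X)$ an \emph{admissible pair} if the images of $x_1,\ldots,x_N$ in $U/\Phi(U)$ are non-zero and pairwise non-proportional.
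\end{definition}

\begin{lemma}\label{lem:line}
Let $U$ be a finitely generated free pro-$p$ group, $U'=\Phi(U)$ and $x\in U\setminus U'$. Then $x^p\notin\Phi(U')$, and the stabiliser in $U$ of the line spanned by $x^p$ in $U'/\Phi(U')$ is $\gen{x}U'$.
\end{lemma}

\begin{proof}
Put $Q=U/U'$ and extend $x$ to a basis of $U$. Define $U\to\F_p[Q]\rtimes Q$ by $x\mapsto(1,xU')$, and by $g\mapsto(0,gU')$ for the other basis elements $g$. This induces a $U$-equivariant linear map $U'/\Phi(U')\to\F_p[Q]$ which sends $x^p$ to the sum of the $p$ elements of $\gen{xU'}$. This sum is non-zero, and comparing supports shows that the stabiliser of its line is $\gen{x}U'$. Conversely, $\gen{x}U'$ fixes the class of $x^p$.
\end{proof}

\begin{proposition}\label{prop:adm}
Let $c_1,\ldots,c_m$ be non-trivial elements of $F$ whose centralisers $C_1,\ldots,C_m$ are pairwise non-conjugate. Then there are an open normal subgroup $U$ and powers $d_i=c_i^{p^{e_i}}$ such that $(U,d_1^F\cup\dots\cup d_m^F)$ is an admissible pair.
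\end{proposition}

\begin{proof}
Put $U_0=F$ and $U_{n+1}=\Phi(U_n)$. These are open normal subgroups with trivial intersection. Choose $k$ so that no $C_i$ lies in $U_{k+1}$, and let $C$ be a conjugate of some $C_i$. By Lemma \ref{lem:line} and induction,
\[
L_n(C)=(C\cap U_n)U_{n+1}/U_{n+1}
\]
is a line in $U_n/U_{n+1}$ for all $n\geq k$, and
\begin{equation}\label{eq:stab}
\mathrm{Stab}_{U_n}(L_{n+1}(C))=(C\cap U_n)U_{n+1}.
\end{equation}
In particular, $L_{n+1}(C)$ determines $L_n(C)$. Hence the groups $S_n=\mathrm{Stab}_F(L_n(C))$, $n\geq k$, form a descending chain, and $CU_n\leq S_n$.

We claim that $S_n=CU_n$ for large $n$. For $k\leq i<n$, \eqref{eq:stab} gives $S_n\cap U_i=(C\cap U_i)(S_n\cap U_{i+1})$. Thus
\begin{equation}\label{eq:stab2}
S_n\cap U_k=(C\cap U_k)U_n .
\end{equation}
So $S=\bigcap_nS_n$ satisfies $S\cap U_k=C\cap U_k$, and it is procyclic by Fact \ref{fact:free}(i). As it contains the maximal procyclic subgroup $C$, one has $S=C$. By compactness, $S_n\leq CU_k$ for large $n$, and the claim follows from \eqref{eq:stab2}.

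The equality $S=C$ also shows that $C$ is determined by the sequence of lines $L_n(C)$. Hence for $i\neq i'$ the closed sets
\[
\{\,g\in F\mid L_n(gC_ig^{-1})=L_n(C_{i'})\,\}
\]
form a descending chain with empty intersection, and so they are empty for large $n$.

Let $U=U_n$, where $n$ is so large that both conclusions hold for all indices and that $C_i\cap U\leq\gen{c_i}$ for all $i$. Then $C_i\cap U$ has a generator $d_i=c_i^{p^{e_i}}$, and $d_i\notin\Phi(U)$. If $gd_ig^{-1}$ and $hd_{i'}h^{-1}$ span the same line in $U/\Phi(U)$, then $i=i'$ and $h^{-1}g\in C_iU$. So these two elements are conjugate in $U$, as required.
\end{proof}

\section{Big powers in completed group algebras}\label{sec:big}

For the induction in Section \ref{sec:AB} it is necessary to work with direct powers. Fix $n\geq1$. For a pro-$p$ group $G$, a profinite set $X$ and $j\geq0$ put
\[
Y_j(X,G)=\bigsqcup_{\bj}\ \prod_{i=1}^n\,(X^{j_i}\times G),
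\]
where $\bj=(j_1,\ldots,j_n)$ runs over the $n$-tuples of non-negative integers with sum $j$. Suppose that $G$ is a subgroup of a pro-$p$ group $H$ and that $f\colon X\to H$ is continuous. We denote by
\[
\Psi_f\colon\Fp{Y_j(X,G)}\longrightarrow\Fp{H^n}=\Fp{H}^{\hot n}
\]
the continuous linear map given by
\begin{equation}\label{eq:Psi}
(x_{i,1},\ldots,x_{i,j_i},g_i)_{1\leq i\leq n}\longmapsto\bigotimes_{i=1}^n\,(f(x_{i,1})-1)\cdots(f(x_{i,j_i})-1)\,g_i .
\end{equation}
If $X\subseteq G=H$ and $f(x)=x^q$, we write $\Psi_q$ for $\Psi_f$. The next result is our substitute for Baumslag's lemma.

\begin{theorem}\label{thm:big}
Let $(U,X)$ be an admissible pair in a finitely generated free pro-$p$ group $F$, and let $0\neq\mu\in\Fp{Y_j(X,F)}$. Then there is an integer $\delta\geq0$ such that
\[
\nu(\Psi_q(\mu))=jq+\delta
\]
for all sufficiently large powers $q$ of $p$.
\end{theorem}

\begin{proof}
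Write $X=x_1^U\sqcup\dots\sqcup x_N^U$ and use the notation of Section \ref{sec:filt}. We first bring $\mu$ into a normal form which does not depend on $q$.

The set $X^k\times F$ is the disjoint union of the sets $Y=x_{\alpha_1}^U\times\dots\times x_{\alpha_k}^U\times F$. The map
\[
U^k\times F\to Y,\qquad(u_1,\ldots,u_k,g)\mapsto(v_1x_{\alpha_1}v_1^{-1},\ldots,v_kx_{\alpha_k}v_k^{-1},v_kg),\qquad v_l=u_1\cdots u_l,
\]
is surjective, and so it induces a surjection $\sigma\colon\Fp{U}^{\hot k}\hot\Fp{F}\to\Fp{Y}$. Multiplying the $l$-th entry on the right by $x_{\alpha_l}$ has the same effect on the image as multiplying the $(l+1)$-th entry on the left by $x_{\alpha_l}$. Hence one may move elements of $\Fp{\gen{x_{\alpha_l}}}$ across the $l$-th tensor sign without changing the value of $\sigma$. Applying \eqref{eq:basis} to the first $k$ factors in turn, one sees that every element of $\Fp{Y}$ is the image under $\sigma$ of a convergent sum
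\[
\sum b_1\otimes\dots\otimes b_k\otimes\lambda_{b_1,\ldots,b_k},\qquad b_l\in\caB_{\alpha_l},\quad\lambda_{b_1,\ldots,b_k}\in\Fp{F}.
\]
Moreover, as $x_\alpha^q-1=z_\alpha^q$, one has
\[
(v_1x_{\alpha_1}^qv_1^{-1}-1)\cdots(v_kx_{\alpha_k}^qv_k^{-1}-1)\,v_kg=u_1z_{\alpha_1}^qu_2z_{\alpha_2}^q\cdots u_kz_{\alpha_k}^q\,g .
\]

We do this simultaneously in all $n$ factors of each component of $Y_j(X,F)$, and obtain
\begin{equation}\label{eq:nf}
\Psi_q(\mu)=\sum_\tau\tau(q)\,\lambda_\tau,\qquad\tau(q)=\bigotimes_{i=1}^nb_{i,1}z_{\alpha_{i,1}}^q\cdots b_{i,j_i}z_{\alpha_{i,j_i}}^q .
\end{equation}
Here $\tau$ runs over all choices of a tuple $\bj$, of indices $\alpha_{i,l}$ and of monomials $b_{i,l}\in\caB_{\alpha_{i,l}}$. The coefficients $\lambda_\tau\in\Fp{F^n}$ are independent of $q$, and they are not all zero because $\mu\neq0$.

Put $|\tau|=\sum_{i,l}\nu(b_{i,l})$ and $\delta=\min_\tau(|\tau|+\nu(\lambda_\tau))$. The set $\Omega$ of those $\tau$ which attain this minimum is finite and non-empty. By \eqref{eq:nf}, $\Psi_q(\mu)$ lies in $I^{jq+\delta}$, and its class modulo $I^{jq+\delta+1}$ is
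\begin{equation}\label{eq:lead}
\sum_{\tau\in\Omega}\overline{\tau(q)}\cdot\overline{\lambda_\tau}.
\end{equation}

Let $q\geq\delta+N$. With respect to \eqref{eq:gr}, a summand belonging to the tuple $\bj$ involves only degrees between $j_iq$ and $j_iq+\delta$ in the $i$-th tensor factor. As $q>\delta$, there is no cancellation between summands belonging to different tuples. For fixed $\bj$ the elements $\overline{\tau(q)}$, $\tau\in\Omega$, are right independent in $T(V)^{\otimes n}$. This follows from Lemma \ref{lem:graded}, since a tensor product of injective linear maps is injective. The module \eqref{eq:gr} being free, one concludes that \eqref{eq:lead} is non-zero.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

An element of a completed group algebra need not be supported on a finite set. For this reason we carry out the induction with a stronger property than the one in Theorem \ref{thm:A}.

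\begin{definition}
A pro-$p$ group $G$ is \emph{strongly residually free} if for every $n\geq1$ and every non-zero $\lambda\in\Fp{G^n}$ there is a homomorphism $\pi$ from $G$ to a finitely generated free pro-$p$ group $F$ such that the map $\Fp{G^n}\to\Fp{F^n}$ induced by $\pi\times\dots\times\pi$ does not kill $\lambda$.
\end{definition}

Finitely generated free pro-$p$ groups have this property, and it passes to subgroups.

\begin{theorem}\label{thm:ext}
Let $G$ be a finitely generated strongly residually free pro-$p$ group, let $1\neq c\in G$, and let $C$ be the centraliser of $c$. Then $G\ast_C^{(p)}(C\times\Z_p^m)$ is strongly residually free for all $m\geq0$.
\end{theorem}

\begin{proof}
We begin with $m=1$. Let $E=G\ast_C^{(p)}(C\times\gen{t})$. The conjugacy class $c^G$ is homeomorphic to $G/C$, so
\[
f\colon c^G\to E,\qquad f(gcg^{-1})=gtg^{-1},
\]
is well defined and continuous. Comparing universal properties shows that $E=K\rtimes G$, where $K$ is the free pro-$p$ group on the profinite space $G/C$, with basis $f(c^G)$.

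Let $0\neq\lambda\in\Fp{E^n}$, and let $J$ be the ideal generated by $\omega_{K^n}$. Since $J\subseteq\omega_{E^n}$, there is some $j\geq0$ with $\lambda\in J^j\setminus J^{j+1}$. One has $\Fp{E^n}=\Fp{G^n}\oplus J$, and $K^n$ is generated by $n$ mutually commuting copies of $f(c^G)$. So \eqref{eq:onto}, applied to $K^n$, shows that $\Psi_f$ maps $\Fp{Y_j(c^G,G)}$ onto $J^j$ modulo $J^{j+1}$. Hence
\begin{equation}\label{eq:lambda}
\lambda\equiv\Psi_f(\mu)\pmod{J^{j+1}}\qquad\text{for some }0\neq\mu\in\Fp{Y_j(c^G,G)}.
\end{equation}

Choose $\bj$ such that the corresponding component $\mu_\bj$ of $\mu$ is non-zero. As $c^G$ is a closed subset of $G$, we may regard $\mu_\bj$ as an element of $\Fp{G^{j+n}}$. Apply the hypothesis to
\[
0\neq\mu_\bj\otimes(c-1)\in\Fp{G^{j+n+1}}.
\]
This gives a homomorphism $\pi\colon G\to F$ such that $\pi(c)\neq1$ and the image of $\mu$ in $\Fp{Y_j(\pi(c)^F,F)}$ is non-zero.

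By Proposition \ref{prop:adm} there is an admissible pair $(U,X)$ with $X=d^F$ and $d=\pi(c)^{p^e}$. The map $x\mapsto x^{p^e}$ is a homeomorphism from $\pi(c)^F$ onto $X$ (cf. Fact \ref{fact:free}(ii)). Transporting the image of $\mu$ along it, we obtain a non-zero element $\mu'\in\Fp{Y_j(X,F)}$.

The group $\pi(C)$ centralises $d$. Hence for every $q$ there is a homomorphism
\[
\theta_q\colon E\to F,\qquad\theta_q|_G=\pi,\qquad\theta_q(t)=d^q .
\]
By construction, the induced map $\Fp{E^n}\to\Fp{F^n}$ sends $\Psi_f(\mu)$ to $\Psi_q(\mu')$. As $d^q-1=(d-1)^q$, it sends $J$ into $I^q$. Thus \eqref{eq:lambda} yields
\[
\theta_q(\lambda)\equiv\Psi_q(\mu')\pmod{I^{(j+1)q}}.
\]
By Theorem \ref{thm:big}, the right hand side has valuation $jq+\delta<(j+1)q$ for large $q$. So $\theta_q(\lambda)\neq0$, and $E$ is strongly residually free.

For the general case we determine the centraliser of $t$ in $E$. Suppose that $hg$ commutes with $t$, where $h\in K$ and $g\in G$. Looking at $K/\Phi(K)=\Fp{G/C}$ one finds that $g\in C$. Then $h$ commutes with the basis element $t$ of $K$, and so $h\in\gen{t}$ by Fact \ref{fact:free}(ii). Hence the centraliser is $C'=C\times\gen{t}$. Since
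\[
G\ast_C^{(p)}(C\times\Z_p^m)=E\ast_{C'}^{(p)}(C'\times\Z_p^{m-1}),
\]
the theorem follows by induction on $m$.
\end{proof}

A self-centralising procyclic subgroup is the centraliser of any of its generators. So induction along the classes $\caG_n$ gives

\begin{corollary}\label{cor:strong}
Pro-$p$ limit groups are strongly residually free.
\end{corollary}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Part (i) of Theorem \ref{thm:B} is Corollary \ref{cor:strong} applied to $\lambda_1\otimes\dots\otimes\lambda_n$. Theorem \ref{thm:A} is the case $\lambda_i=g_i-1$, and (ii) follows from it by Fact \ref{fact:free}(iii).

For (iii) let $F_2$ be free pro-$p$ of rank $2$. By Theorem \ref{thm:A}, $G$ maps onto a non-abelian free pro-$p$ group. This map splits, so $F_2$ embeds in $G$. On the other hand, every finitely generated free pro-$p$ group embeds in $F_2$. Hence a solution in $G$ of a finite system of equations and inequations can be mapped to a solution in $F_2$. So $G$ and $F_2$ satisfy the same existential, and thus the same universal, sentences.
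\end{proof}

\begin{remark}
The analogue of Theorem \ref{thm:A} for Lie algebras over $\Q_p$ is false. Commuting elements of a free Lie algebra over a field are proportional. So every homomorphism from $\gen{\,c,t,y\mid[c,t]=0\,}$ to a free Lie algebra kills the non-zero element $[[c,y],[t,y]]$. In our proof the image of $t-1$ has much larger valuation than that of $c-1$, and this is where characteristic $p$ is used.
\end{remark}

\section{An example: a fully residually free pro-$p$ group which does not split}\label{sec:example}

In this section $F$ is the free pro-$p$ group with basis $x,y$. For $1\leq i\leq m$ put
\[
x_i=x^{1+ip},\qquad c_i=[x_i,y],\qquad C_i=\gen{c_i}.
\]
Note that $x_i,y$ is again a basis of $F$. Let $P$ be the free pro-$p$ group with basis $x,y,a_1,b_1,\ldots,a_m,b_m$, and let $w=(w_1,\ldots,w_m)$ be any tuple of elements of the commutator subgroup of $\gen{a_1,b_1,\ldots,a_m,b_m}$. Define
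\begin{equation}\label{eq:Gw}
G_w=P/\ngen{r_1,\ldots,r_m},\qquad r_i=[a_ix_i,b_iy]\,c_i^{-1}w_i^{-1}.
\end{equation}
Killing all $a_i$ and $b_i$ gives a retraction onto $F$, so $G_w=K\rtimes F$, where $K$ is the normal closure of these generators.

If all $w_i$ are trivial, then $G_w$ is obtained by amalgamating $F$ with a copy of itself along each $C_i$, and it has obvious homomorphisms to $F$ given by Dehn twists. We will show that high powers of these twists can be corrected to homomorphisms on $G_w$ for arbitrary $w$.

\begin{lemma}\label{lem:ci}
The groups $C_i$ are maximal procyclic and pairwise non-conjugate in $F$.
\end{lemma}

\begin{proof}
Suppose that $c_i=h^p$. Then $h\in[F,F]$, as $F/[F,F]$ is torsion free. So $c_i$ dies under every homomorphism to the unitriangular group $\UT_3(\F_p)$, which is absurd. For the second claim consider $F\to\Fp{\gen{x}}\rtimes\gen{x}$, $x\mapsto(0,x)$, $y\mapsto(1,1)$. It sends $c_i$ to $x^{1+ip}-1$, and the generators of the conjugates of $C_i$ to non-zero scalar multiples of the elements $x^\kappa(x^{1+ip}-1)$, $\kappa\in\Z_p$. The support of such an element determines $1+ip$ up to sign, and hence it determines $i$.
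\end{proof}

\subsection{Correcting approximate homomorphisms}
The following lemma is proved by successive approximation, a method familiar from the classification of Demushkin groups (cf. \cite{Labute}).

\begin{lemma}\label{lem:hensel}
Let $Z\leq\Phi(F)$ be a normal subgroup of $F$. Let $\varphi\colon P\to F$ be a homomorphism which is the identity on $F$ and satisfies $\varphi(a_i),\varphi(b_i)\in\Phi(F)$ and $\varphi(r_i)\in[Z,F]$ for all $i$. Then there is a retraction $\theta\colon G_w\to F$ such that $\theta(a_i)\in Z\varphi(a_i)$ and $\theta(b_i)\in Z\varphi(b_i)$ for all $i$.
\end{lemma}

\begin{proof}
Put $Z_0=Z$, $Z_{l+1}=Z_l^p[Z_l,F]$ and $N_l=[Z_l,F]$. Both series have trivial intersection. Assume that $\varphi(r_i)\in N_l$ for all $i$, and work modulo $N_{l+1}$. Then $N_l$ is central, so the commutator map $Z_l\times F\to N_l/N_{l+1}$ is bimultiplicative. As $[z,g]^p\equiv[z^p,g]\equiv1$, the group $Z_l$ centralises $\Phi(F)$ modulo $N_{l+1}$. Moreover, every element of $N_l$ is congruent to $[z,y][x,z']$ for some $z,z'\in Z_l$.

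Now replace $\varphi(a_i)$ and $\varphi(b_i)$ by $z_i\varphi(a_i)$ and $z_i'\varphi(b_i)$, where $z_i,z_i'\in Z_l$. The elements $\varphi(w_i)$ do not change modulo $N_{l+1}$, since they are commutator words in elements of $\Phi(F)$. Since $\varphi(a_ix_i)\equiv x$ and $\varphi(b_iy)\equiv y$ modulo $\Phi(F)$, the element $\varphi(r_i)$ is multiplied by $[z_i,y][x,z_i']$. So a suitable choice achieves $\varphi(r_i)\in N_{l+1}$ for all $i$. The homomorphisms obtained in this way for $l=0,1,2,\ldots$ converge, and their limit kills all the $r_i$.
\end{proof}

For an open normal subgroup $U$ of $F$ let $I\subseteq\Fp{F}$ be as in \S\ref{ss:filt}, and let $D_k=F\cap(1+I^k)$, $k\geq1$. This is the Zassenhaus filtration of $U$. Its terms are open and normal in $F$, they have trivial intersection, and they satisfy $[D_k,D_l]\leq D_{k+l}$ and $D_k^p\leq D_{pk}$.

\begin{lemma}\label{lem:error}
For each $s\geq1$ one has $[D_q,D_q]\leq[D_{q+s},F]$ for all sufficiently large $q$.
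\end{lemma}

\begin{proof}
Let $q\geq s$ and work modulo $[D_{q+s},F]$, so that $D_{q+s}$ is central. Then the commutator map on $D_s\times D_q$ is bimultiplicative. For $v\in D_s$ and $h\in D_q$ one has $h^p\in D_{q+s}$, and thus $[v,h]^p\equiv[v,h^p]\equiv1$. Hence $[\Phi(D_s),D_q]\leq[D_{q+s},F]$. The group $\Phi(D_s)$ is open, so it contains $D_q$ for large $q$.
\end{proof}

\begin{theorem}\label{thm:Gw}
The group $G_w$ is fully residually free pro-$p$ for every choice of $w$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ci} and Proposition \ref{prop:adm} there is an admissible pair $(U,X)$ with $X=d_1^F\sqcup\dots\sqcup d_m^F$, where $d_i$ is a power of $c_i$. The centraliser of $d_i$ is $C_i$. So, writing $\Lambda=\Fp{F}$, we may identify the left $\Lambda$-modules $\Fp{d_i^F}$ and $\Lambda/\Lambda(c_i-1)$. Put
\[
M=\bigoplus_{i=1}^m\omega_F/\Lambda(c_i-1)\ \subseteq\ \Fp{X}.
\]

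We first relate $M$ to $K$. Consider the homomorphism
\[
F\to G_w/\Phi(K)=K/\Phi(K)\rtimes F,\qquad x_i\mapsto a_ix_i,\quad y\mapsto b_iy .
\]
Its first component is a derivation, which vanishes at $c_i$ because $r_i=1$ and $w_i\in\Phi(K)$. So it defines a $\Lambda$-linear map $\omega_F/\Lambda(c_i-1)\to K/\Phi(K)$ sending the generators $x_i-1$ and $y-1$ to $a_i$ and $b_i$. Together these maps give a surjection $M\to K/\Phi(K)$. By \eqref{eq:onto} we obtain surjections
\[
\rho_j\colon M^{\hot j}\longrightarrow\omega_K^j/\omega_K^{j+1},\qquad j\geq1,
\]
where $M^{\hot j}\subseteq\Fp{X^j}$. We regard $X^j=X^j\times\{1\}$ as a subset of $Y_j(X,F)$, with $n=1$.

Next we construct the homomorphisms. Fix $s\geq1$ and let $q\geq s$ be large. Define $\varphi\colon P\to F$ as the identity on $F$ and by
\[
\varphi(a_i)=d_i^{-q}\,x_id_i^qx_i^{-1},\qquad\varphi(b_i)=d_i^{-q}\,yd_i^qy^{-1}.
\]
These elements lie in $D_q\leq\Phi(F)$. One has $\varphi([a_ix_i,b_iy])=d_i^{-q}c_id_i^q=c_i$, and so Lemma \ref{lem:error} gives
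\[
\varphi(r_i)=\varphi(w_i)^{-1}\in[D_q,D_q]\leq[D_{q+s},F].
\]
By Lemma \ref{lem:hensel} there is a retraction $\theta_q\colon G_w\to F$ which agrees with $\varphi$ on the generators modulo $D_{q+s}$. In particular, $\theta_q(K)\leq D_q$ and $\theta_q(\omega_K^j)\subseteq I^{jq}$.

We claim that
\begin{equation}\label{eq:compare}
\theta_q(\rho_j(\mu))\equiv\Psi_q(\mu)\pmod{I^{jq+s}}\qquad\text{for all }\mu\in M^{\hot j}.
\end{equation}
The left hand side is well defined modulo $I^{jq+s}$, as $q\geq s$. For the same reason $h\mapsto h-1$ is a homomorphism $D_q\to I^q/I^{q+s}$ with kernel $D_{q+s}$. Hence
\[
\theta_q(a_i)-1\equiv\varphi(a_i)-1\equiv\bigl((x_id_ix_i^{-1})^q-1\bigr)-(d_i^q-1)\pmod{I^{q+s}},
\]
and similarly for $b_i$. This is \eqref{eq:compare} for $j=1$ and the module generators of $M$. Both sides are continuous, linear and $F$-equivariant, where $F$ acts on $I^q/I^{q+s}$ by conjugation. So the claim holds for $j=1$. Multiplying $j$ such congruences proves it for elementary tensors, and thus in general.

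Finally, let $S$ be a finite set of non-trivial elements of $G_w$. For $g\in S\cap K$ there is some $j\geq1$ with $g-1\in\omega_K^j\setminus\omega_K^{j+1}$, and the class of $g-1$ equals $\rho_j(\mu_g)$ for some $\mu_g\neq0$. Let $\delta_g$ be the integer attached to $\mu_g$ by Theorem \ref{thm:big}, and choose $s$ larger than all the $\delta_g$. By \eqref{eq:compare}, one has $\nu(\theta_q(g)-1)=jq+\delta_g$ for large $q$, and so $\theta_q(g)\neq1$. If $g\in S\setminus K$, then $g\in Kg_0$ for some $1\neq g_0\in F$. In this case $\theta_q(g)\in D_qg_0$, and again $\theta_q(g)\neq1$ for large $q$.
\end{proof}

\subsection{Excluding splittings}
From now on let $m=16$. The space $H=\Hom(G_w,\F_p)$ has dimension $34$. Let $H_0$ be the $32$-dimensional subspace of those characters which vanish on $x$ and $y$. The relator $r_i$ lies in $[P,P]$, and its class in the exterior square of $P/\Phi(P)$ is
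\begin{equation}\label{eq:forms}
\beta_i=x\wedge b_i+a_i\wedge y+\eta_i,
\end{equation}
where $\eta_i$ is $a_i\wedge b_i$ minus the class of $w_i$. We regard $\beta_i$ as an alternating form on $H$. Its restriction to $H_0$ is $\eta_i$, and by choosing $w_i$ one may prescribe this restriction arbitrarily.

\begin{lemma}\label{lem:count}
There are alternating forms $\eta_1,\ldots,\eta_{12}$ on $H_0$ with the following property. If $A,B\leq H_0$ are non-zero subspaces with $A\cap B=0$ and $\dim A+\dim B\geq29$, then $\eta_i(A,B)\neq0$ for some $i$.
\end{lemma}

\begin{proof}
Choose the forms independently and uniformly at random. We may assume that $k=\dim A\leq\dim B$, so that $\dim B\geq15$. For a given pair, the probability that all twelve forms vanish on $A\times B$ is $p^{-12k\dim B}\leq p^{-180k}$. The space $A$ is spanned by $k$ vectors and $B$ is defined by $k+3$ linear equations. So for given $k$ there are at most $p^{32(2k+3)}\leq p^{160k}$ pairs. The probability of failure is therefore at most $\sum_{k\geq1}p^{-20k}<1$.
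\end{proof}

We fix $w$ so that $\eta_1,\ldots,\eta_{12}$ are as in Lemma \ref{lem:count} and $\eta_{13}=\dots=\eta_{16}=0$, and put $G=G_w$.

\begin{proposition}\label{prop:rigid}
For no $g\in G$ is $G/\ngen{g}$ a free pro-$p$ product of two non-trivial groups.
\end{proposition}

\begin{proof}
Suppose that $G/\ngen{g}=Q_1\ast^{(p)}Q_2$ with $Q_1,Q_2\neq1$. Then $W_k=\Hom(Q_k,\F_p)$, $k=1,2$, are non-zero subspaces of $H$ with $W_1\cap W_2=0$ and $\dim W_1+\dim W_2\geq33$.

Let $\chi_k\in W_k$. Mapping $Q_1$ and $Q_2$ to elementary matrices, we obtain a homomorphism $G\to\UT_3(\F_p)$ whose $(1,2)$-entry is $\chi_1$ and whose $(2,3)$-entry is $\chi_2$. The value of the word $r_i$ on the images of the generators has $(1,3)$-entry $\beta_i(\chi_1,\chi_2)$. Hence $\beta_i(W_1,W_2)=0$ for all $i$.

The dimensions of $W_1\cap H_0$ and $W_2\cap H_0$ add up to at least $29$. By Lemma \ref{lem:count} one of these spaces is zero, say the first. Then $\dim W_1\leq2$, so $W_2$ has codimension at most $3$ in $H$. Take $0\neq\chi\in W_1$. As $(\chi(x),\chi(y))\neq(0,0)$, the restrictions
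\[
\beta_i(\chi,-)|_{H_0}=\chi(x)\,b_i-\chi(y)\,a_i,\qquad13\leq i\leq16,
\]
are linearly independent. So $W_2$ is annihilated by four independent linear forms on $H$, a contradiction.
\end{proof}

We will use the following theorem of Z.\,Chatzidakis and P.\,Zalesskii. For subgroups of extensions of centralisers see also \cite{SnZ}.

\begin{theorem}[{\cite[Theorem 4.2]{CZ}}]\label{thm:CZ}
A finitely generated pro-$p$ group which acts on a pro-$p$ tree without a global fixed point splits non-trivially, as a free amalgamated pro-$p$ product or as a pro-$p$ \textup{HNN}-extension, over the stabiliser of an edge.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The group $G$ has $34$ generators and $16$ relations, and it is fully residually free pro-$p$ by Theorem \ref{thm:Gw}.

Suppose that $G=G_1\ast^{(p)}_{\gen{g}}G_2$, where $\gen{g}$ is a proper subgroup of both factors. Then $G/\ngen{g}$ is the free pro-$p$ product of the groups $G_k/\ngen{g}$. These are non-trivial, because a pro-$p$ group is not normally generated by a proper subgroup. This contradicts Proposition \ref{prop:rigid}. If $G$ is a pro-$p$ HNN-extension over $\gen{g}$, then $G/\ngen{g}=Q\ast^{(p)}\Z_p$ for a quotient $Q$ of the base group. As $G/\ngen{g}$ needs at least $33$ generators, $Q\neq1$, and one obtains the same contradiction. So $G$ does not split over a procyclic subgroup. In particular, it is not free pro-$p$.

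Suppose now that $G\in\caL$, and let $n$ be minimal such that $G$ embeds in a group $E\in\caG_n$. Then $n\geq1$ and $E=E'\ast_C^{(p)}A$, where $E'\in\caG_{n-1}$, $C$ is procyclic and $A=C\times\Z_p^k$. Both factors embed in $E$, as one sees from the natural map $E\to E'\times\Z_p^k$. Hence $E$ acts on a pro-$p$ tree whose vertex stabilisers are the conjugates of $E'$ and $A$, and whose edge stabilisers are the conjugates of $C$ (cf. \cite{RZtrees}). Since $G$ is not abelian and $n$ is minimal, $G$ fixes no vertex. By Theorem \ref{thm:CZ} it splits over a procyclic subgroup, which we have just excluded.
\end{proof}

In the abstract setting, finite presentability of finitely generated fully residually free groups is deduced from their splittings over abelian subgroups. Theorem \ref{thm:C} suggests that a different method will be needed for the following question.

\begin{question}
Is every finitely generated fully residually free pro-$p$ group finitely presented? Is it strongly residually free?
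\end{question}

\end{document}
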